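\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks[4]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{remarks}[theo]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\BI}{\mathrm I}

\begin{document}
\title[Component-wise extrema of Brownian motion in any dimension]{Exact asymptotics of component-wise extrema of Brownian motion in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $X$ be a $d$-dimensional Brownian motion with a non-singular correlation matrix, and let $\mu_i,a_i>0$. Under no further assumption we prove that
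\[
\PP\Big\{\sup_{t\ge0}\big(X_i(t)-\mu_it\big)>a_iu,\ i=1,\dots,d\Big\}\sim C\,u^{-\kappa/2}e^{-\gamma u},\qquad u\to\infty,
\]
and we identify $\gamma$, the integer $\kappa\in\{0,\dots,d-1\}$ and $C\in(0,\infty)$. All phase boundaries are covered. For $d=2$ we also give an identity valid for every $u$. It settles the critical correlation left open by D\c{e}bicki, Ji and Rolski and yields their Pickands--Piterbarg constant in closed form.

{\bf Key Words:} Multidimensional Brownian motion; component-wise extrema; exact asymptotics; Pickands-type constants; heat kernel of a cone.

{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60J65

\section{Introduction}

Let $X(t)$, $t\ge0$, be a centered Brownian motion in $\R^d$ whose covariance matrix $\Sigma$ is positive definite with unit diagonal. For $\mu,a\in(0,\infty)^d$ put $Y(t)=X(t)-\mu t$ and $Q_i=\sup_{t\ge0}Y_i(t)$. We study
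\[
P(u):=\PP\{Q_1>a_1u,\dots,Q_d>a_du\},\qquad u\to\infty .
\]
In risk theory this is the probability that each of $d$ dependent business lines is ruined, not necessarily at the same time.

The closest earlier work is due to D\c{e}bicki, Ji and Rolski \cite{DJR20}. It concerns $d=2$, $a=(1,1)$, $\mu_1\le\mu_2$ and correlation $\rho$. Let
\[
\hat\rho_1=\frac{\mu_1+\mu_2-\sqrt{(\mu_1+\mu_2)^2-4\mu_1(\mu_2-\mu_1)}}{4\mu_1},\quad
\hat\rho_2=\frac{\mu_1+\mu_2}{2\mu_2},\quad
t^*=\sqrt{\frac{2(1-\rho)}{\mu_1^2+\mu_2^2-2\rho\mu_1\mu_2}} .
\]
They showed that $P(u)$ is equivalent to an explicit multiple of an exponential when $\rho\le\hat\rho_1$ or $\rho>\hat\rho_2$, whereas
\begin{equation}\label{eq:DJR}
P(u)\sim\frac{\widetilde\cH\sqrt{t^*}}{2\sqrt{\pi(1-\rho)}}\,u^{-1/2}e^{-\frac{\mu_1+\mu_2+2/t^*}{1+\rho}u}\qquad\text{if }\hat\rho_1<\rho<\hat\rho_2 .
\end{equation}
Here $\widetilde\cH\in(0,\infty)$ is a Pickands--Piterbarg constant, defined by a double limit and not evaluated. For $\rho=\hat\rho_2$ they obtained bounds that differ by a factor $2$.

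For $d>2$ the logarithmic rate is given by a non-convex minimization problem \cite{DKMR10}. That problem was solved for $d=2$ in \cite{DJR19}, where higher dimensions are described as very complicated already on the logarithmic scale. Exact asymptotics in every dimension are known for \emph{simultaneous} ruin \cite{DHJR18}, which involves one time parameter. When $\Sigma$ comes from a finite reflection group, $P(u)$ can be computed by the reflection principle \cite{BBO05}. For component-wise ruin over a finite horizon see \cite{DHK,Kry}, and for a class of vector-valued Gaussian fields see \cite{IK}. Series formulas for two maxima over a finite or exponential horizon appear in \cite{HKR98,KZ16}. We know of no exact asymptotics of $P(u)$ for general $\Sigma$ when $d\ge3$.

Our main result, Theorem \ref{T:main}, gives these asymptotics for all $d,\Sigma,\mu,a$. The coordinates responsible for the rare event split into blocks, and the coordinates of one block attain their maxima within a bounded time of each other. A block of size $b$ contributes a factor $u^{-(b-1)/2}$ and a Pickands-type constant. We evaluate this constant in elementary terms for $b\le2$, and by a spectral series for $b\ge3$.

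The proof does not use double sums. We integrate over the locations of the maxima and change the measure separately for each location. This is in the spirit of the change-of-measure approach to scalar fields of Siegmund and Yakir \cite{SY00} and Dieker and Yakir \cite{DY14}, and the conditioning step is that of Pickands' lemma \cite{Pit96}. The key point is that the first-order conditions of the minimization problem already imply all the non-degeneracy that the proof needs. The evaluation of the constants borrows from diffraction theory. Formula \eqref{eq:exact} is a real-variable form of Sommerfeld's decomposition into reflected and diffracted waves \cite{Som}, and \eqref{eq:spec} is the analogue of the diffraction coefficient of a cone \cite{CT82}.

The results are stated in Section \ref{s:main}. Section \ref{s:min} treats the minimization problem and Section \ref{s:proof} proves the main theorem. The explicit formulas are derived in Section \ref{s:expl}. Three technical lemmas are proved in the Appendix.

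We write $[d]=\{1,\dots,d\}$ and $\one=(1,\dots,1)$. For $x\in\R^d$ and $J\subseteq[d]$, the vector $x_J\in\R^d$ is obtained by setting the coordinates outside $J$ to zero, while $x|_J\in\R^J$ and $\Sigma|_J$ denote restrictions. Inequalities between vectors hold coordinate by coordinate. The centered normal density with covariance $\Gamma$ is $\phi_\Gamma$. In proofs, $c$ and $C$ are positive constants that may change from line to line.

\section{Main results}\label{s:main}

Let
\[
\psi(x)=\tfrac12x^\top\Sigma x-\mu\cdot x,\qquad \nabla\psi(x)=\Sigma x-\mu .
\]

\begin{de}\label{D:scen}
Let $\cS=(B_1,\dots,B_p)$, $p\ge1$, be a sequence of disjoint non-empty subsets of $[d]$, called blocks. Put $J_j=B_j\cup\dots\cup B_p$, $J_{p+1}=\emptyset$ and $I=J_1$. We call $\cS$ a \emph{scenario} if there are times $0=t_0<t_1\le\dots\le t_p$ and weights $w\in\R^d$, positive on $I$ and zero elsewhere, with the following properties.
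\begin{itemize}
\item[(i)] $\psi(w_{J_j})=0$ for all $j$.
\item[(ii)] Let $v_j=\nabla\psi(w_{J_j})$, and let $f$ be the continuous path with $f(0)=0$ and slope $v_j$ on $(t_{j-1},t_j)$, $1\le j\le p+1$, where $t_{p+1}=\infty$. Then $f_i(t_j)=a_i$ for $i\in B_j$, and $\max_tf_i(t)\ge a_i$ for $i\notin I$.
\end{itemize}
\end{de}

By Lemma \ref{L:uniq}, the blocks determine $w$ through a convex program and then the times through a linear system. So there are finitely many scenarios, and by Proposition \ref{P:opt} there is at least one. Define
\begin{equation}\label{eq:gk}
\gamma=\min_{\cS}\ a\cdot w,\qquad \kappa=\min_{\cS:\ a\cdot w=\gamma}\ \sum_{j=1}^p(|B_j|-1).
\end{equation}
A scenario is \emph{optimal} if it attains $\gamma$, and \emph{dominant} if it also attains $\kappa$.

The constant in the asymptotics has a local part and a Gaussian part. For the local part, call a triple $(\Sigma,\mu,w)$, of any dimension, \emph{irreducible} if $w>0$, $\psi(w)=0$, and $\psi(w_K)<0$ for every non-empty proper set $K$ of coordinates. For such a triple let
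\begin{equation}\label{eq:H}
\cH(\Sigma,\mu,w)=\lim_{T\to\infty}\frac1T\,\EE\exp\Big(\sum_iw_i\max_{0\le t\le T}Y_i(t)\Big).
\end{equation}
The limit exists in $(0,\infty)$ by Lemma \ref{L:H}. In a dominant scenario each triple $(\Sigma|_{B_j},-v_{j+1}|_{B_j},w|_{B_j})$ is irreducible by Lemma \ref{L:dom}. We denote its constant by $\cH_j$.

For the Gaussian part put $T_i=t_j$ for $i\in B_j$, and
\[
\Gamma=\big(\Sigma_{ik}\,(T_i\wedge T_k)\big)_{i,k\in I},\qquad
V=\big(v_{j,i}1_{\{i\in J_j\}}\big)_{i\in I,\,1\le j\le p},
\]
\[
\cD=\{y\in\R^p:\ y_j>0\text{ whenever }t_j=t_{j-1}\},\qquad G=\{i\notin I:\ \max_t f_i(t)=a_i\}.
\]
For $y\in\R^p$ let $t(\lambda)$ and $\zeta(\lambda)$, $\lambda\in[0,p]$, interpolate linearly the values $t(j)=t_j$ and $\zeta(j)=\sum_{l\le j}y_lv_l$, $j=0,\dots,p$. Set
\[
q(y)=\PP\Big\{\max_{\lambda:\,f_i(t(\lambda))=a_i}\big(X_i(t(\lambda))+\zeta_i(\lambda)\big)>0\text{ for all }i\in G\ \Big|\ (X_i(T_i))_{i\in I}=-Vy\Big\},
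\]
so that $q\equiv1$ if $G=\emptyset$. Finally, let
\begin{equation}\label{eq:C}
C(\cS)=\frac{\prod_{j=1}^p\cH_j}{\prod_{i\in I}w_i}\int_{\cD}\phi_\Gamma(Vy)\,q(y)\,dy .
\end{equation}

\begin{theo}\label{T:main}
Let $d\ge1$, let $\Sigma$ be a non-singular correlation matrix, and let $\mu,a\in(0,\infty)^d$. Then $C(\cS)\in(0,\infty)$ for every dominant scenario $\cS$, and
\[
P(u)\sim\Big(\sum_{\cS\ \mathrm{dominant}}C(\cS)\Big)\,u^{-\kappa/2}e^{-\gamma u},\qquad u\to\infty .
\]
\end{theo}

\begin{remarks}\label{R:main}
(a). If $t_1<\dots<t_p$ and $G=\emptyset$, then the integral in \eqref{eq:C} equals
\[
(2\pi)^{-\kappa/2}\big(\det\Gamma\,\det(V^\top\Gamma^{-1}V)\big)^{-1/2}.
\]
The set $\cD$ and the function $q$ account for the boundary cases.

(b). If, in addition, all blocks are singletons, then $C(\cS)=1$. Indeed, for $B_j=\{i\}$ we have $v_{j,i}=w_i/2$ by \eqref{eq:wv} and $\cH_j=w_i^2/2$ by Lemma \ref{L:H}. The matrix $V$ is triangular, so the integral is $1/|\det V|=\prod_{i\in I}(2/w_i)$.
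\end{remarks}

The following example extends the equal-drift theorem of \cite{DJR20} to all dimensions.

\begin{cor}\label{C:equi}
Let $d\ge2$, $a=\one$, $\mu=\mu_0\one$ and $\Sigma_{ik}=\rho$ for $i\ne k$. If $-1/(d-1)<\rho<0$, then
\[
P(u)\sim d!\,\exp\Big(-\frac{(1-2\rho)^d-1}{|\rho|}\,\mu_0u\Big).
\]
If $0<\rho<1$, then, with $w_0=2\mu_0/(1+(d-1)\rho)$,
\[
P(u)\sim\frac{\cH(\Sigma,\mu,w_0\one)\,\mu_0^{(d-3)/2}}{w_0^d\sqrt d\,(2\pi(1-\rho))^{(d-1)/2}}\ u^{-(d-1)/2}e^{-dw_0u}.
\]
\end{cor}

Adding independent coordinates shows that every $\kappa\in\{0,\dots,d-1\}$ occurs.

We turn to $d=2$, with correlation $\rho\in(-1,1)$. Put $\beta=\arccos(-\rho)$ and $\alpha=\pi/\beta$. The set $\Sigma^{-1/2}(0,\infty)^2$ is a wedge of angle $\beta$. The polar coordinates of $\Sigma^{-1/2}a$ and $\Sigma^{-1/2}\mu$ in this wedge are the unique $r,m>0$ and $\theta_i,\varphi_i\in(0,\beta)$ with
\[
a_i=r\sin\theta_i,\qquad\mu_i=m\sin\varphi_i,\qquad\theta_1+\theta_2=\varphi_1+\varphi_2=\beta .
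\]
Let $\delta=|\theta_1-\varphi_1|$, $\omega_i=\theta_i+\varphi_i$ and $\omega=\max(\omega_1,\omega_2)$. Since $\omega_1+\omega_2=2\beta$ and $\omega_i>\delta$, we have $\beta\le\omega<2\beta-\delta$. Let $\chi(x)$ be $1$, $\frac12$ or $0$ according as $|x|<\pi$, $|x|=\pi$ or $|x|>\pi$, and put
\[
z=rmu,\quad E(x)=e^{z(\cos x-\cos\delta)},\quad F(x)=\chi(x)E(x),\quad
\cK(t,x)=\sum_\pm\frac{\sin\alpha(\pi\pm x)}{\cosh\alpha t-\cos\alpha(\pi\pm x)} .
\]
Note that $E(\omega_i)=e^{-2\mu_ia_iu}=\PP\{Q_i>a_iu\}$.

\begin{theo}\label{T:two}
For $d=2$ and every $u>0$,
\begin{equation}\label{eq:exact}
\begin{split}
P(u)={}&\sum_{i=1}^2(1-\chi(\omega_i))E(\omega_i)
+\frac{e^{-z\cos\delta}}{2\beta}\int_0^\infty e^{-z\cosh t}\big(\cK(t,\omega)-\cK(t,\delta)\big)dt\\
&+\sum_{n\ge1}\big(F(2n\beta-\delta)+F(2n\beta+\delta)-F(2n\beta+\omega_1)-F(2n\beta+\omega_2)\big),
\end{split}
\end{equation}
where the last sum has finitely many non-zero terms. As $u\to\infty$,
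\[
P(u)\sim\begin{cases}
(1+1_{\{\delta=0\}})\,F(2\beta-\delta),&\text{if }2\beta-\delta\le\pi;\\
D\,(2\pi z)^{-1/2}E(\pi),&\text{if }\omega<\pi<2\beta-\delta;\\
\frac12E(\omega),&\text{if }\omega=\pi;\\
E(\omega),&\text{if }\omega>\pi,
\end{cases}
\]
where
\begin{equation}\label{eq:D}
D=\alpha\,|\sin\alpha\pi|\Big(\frac1{\cos\alpha\pi-\cos\alpha\omega}+\frac1{\cos\alpha\delta-\cos\alpha\pi}\Big).
\end{equation}
\end{theo}

\begin{cor}\label{C:DJR}
Let $d=2$, $a=(1,1)$ and $\mu_1\le\mu_2$.
\begin{itemize}
\item[(i)] If $\rho=\hat\rho_2<1$, then $P(u)\sim\frac12e^{-2\mu_2u}$.
\item[(ii)] The constant in \eqref{eq:DJR} is $\widetilde\cH=\sqrt{1-\rho^2}\,D$. If $\mu_1=\mu_2$, then $\widetilde\cH=2\alpha\sqrt{1-\rho^2}/|\sin\alpha\pi|$.
\end{itemize}
\end{cor}

Our last result evaluates the constants \eqref{eq:H}. For $d\ge2$ and $J\subseteq[d]$ consider the cone $\mathcal C_J=\{x\in\R^d:(\Sigma^{1/2}x)_i>0,\ i\in J\}$. Let $\lambda_{J,l}\ge0$ and $e_{J,l}$, $l\ge1$, be the Dirichlet eigenvalues and real orthonormal eigenfunctions of the spherical Laplacian on $\mathcal C_J\cap\mathbb S^{d-1}$, which is the whole sphere for $J=\emptyset$. Put $\nu_{J,l}=(\lambda_{J,l}+(d/2-1)^2)^{1/2}$.

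\begin{prop}\label{P:H}
Let $(\Sigma,\mu,w)$ be irreducible of dimension $d$, and put $a=\Sigma w-\mu$. If $d=1$, then $\cH=w^2/2$. If $d=2$, then $\cH=w_1w_2\sqrt{1-\rho^2}\,D$. For every $d\ge2$, with $x=\Sigma^{-1/2}a$, $y=\Sigma^{-1/2}\mu$ and $m=|x|=|y|$,
\begin{equation}\label{eq:spec}
\cH=\frac{(2\pi)^{d-1}\sqrt{\det\Sigma}\,\prod_iw_i}{m^{d-2}}\
\lim_{\vartheta\uparrow\pi}\lim_{\varepsilon\downarrow0}\sum_{J\subseteq[d]}(-1)^{|J|+1}\sum_{l\ge1}e^{-\varepsilon\nu_{J,l}}\sin(\vartheta\nu_{J,l})\,e_{J,l}(\tfrac xm)\,e_{J,l}(\tfrac ym).
\end{equation}
\end{prop}

\section{Analysis of the minimization problem}\label{s:min}

\begin{lem}\label{L:uniq}
In a scenario, $w$ is the unique maximizer of $a\cdot x$ among the vectors $x$ supported in $I$ with $\psi(x_{J_j})\le0$ for all $j$. The matrix $V$ has rank $p$, and the times are determined by $V(t_j-t_{j-1})_{j\le p}=a|_I$.
\end{lem}

\begin{proof}
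The last equation restates $f_i(T_i)=a_i$, $i\in I$. It says that $w$ is a critical point of the strictly concave function $a\cdot x-\sum_{j\le p}(t_j-t_{j-1})\psi(x_{J_j})$ on $\R^I$. This function is at least $a\cdot x$ on the constraint set and equals $a\cdot w$ at $w$, which proves the first claim. Expanding $\psi(w_{J_j}-w_{B_j})=\psi(w_{J_j})$ gives
\begin{equation}\label{eq:wv}
w_{B_j}\cdot v_j=\tfrac12w_{B_j}^\top\Sigma w_{B_j}>0 .
\end{equation}
Thus $V$ is block triangular with non-zero diagonal blocks $v_j|_{B_j}$, and its rank is $p$.
\end{proof}

For an absolutely continuous $f:[0,\infty)\to\R^d$ with $f(0)=0$ let
\[
\cA(f)=\frac12\int_0^\infty(f'+\mu)^\top\Sigma^{-1}(f'+\mu)\,dt .
\]
An \emph{optimal path} is a minimizer of $\cA$ among the paths for which every $f_i$ reaches $a_i$. For a vector $s$ of non-negative times let
\begin{equation}\label{eq:Lam}
\Lambda(s,w)=\ln\EE\exp\Big(\sum_iw_iY_i(s_i)\Big)=\int_0^\infty\psi(w_{\{i:\,s_i>t\}})\,dt .
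\end{equation}

Fix $s\in(0,\infty)^d$. Minimizing $\cA$ subject to $f_i(s_i)\ge a_i$, $i\in[d]$, is a projection onto a polyhedron in a Hilbert space. By Lagrange duality the minimal value is
\begin{equation}\label{eq:g}
g(s)=\max_{w\ge0}\big(a\cdot w-\Lambda(s,w)\big).
\end{equation}
The Hessian of $\Lambda(s,\cdot)$ is at least $(\min_is_i)\Sigma$. Hence the maximizer $w=w(s)$ is unique and continuous in $s$. The unique minimizing path satisfies
\begin{equation}\label{eq:KKT}
f'(t)=\nabla\psi(w_{\{i:\,s_i>t\}}),\qquad w_i\,(f_i(s_i)-a_i)=0 .
\end{equation}
Using a single coordinate in \eqref{eq:g} gives
\begin{equation}\label{eq:coer}
g(s)\ge(a_i+\mu_is_i)^2/(2s_i).
\end{equation}
So $g$ attains a positive minimum, and optimal paths exist.

\begin{prop}\label{P:opt}
The optimal paths are exactly the paths of the optimal scenarios, and $\min g=\gamma$. An optimal path $f$ determines $w$, $I$ and $(T_i)_{i\in I}$. Call a set $J$ \emph{intermediate at} $t$ if $\{i\in I:T_i>t\}\subseteq J\subseteq\{i\in I:T_i\ge t\}$. Then:
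\begin{itemize}
\item[(i)] $f_i(t)<a_i$ for $i\in I$ and $t\ne T_i$;
\item[(ii)] $\psi(w_J)\le0$ if $J$ is intermediate at $t$, with equality for $J=\{i\in I:T_i>t\}$;
\item[(iii)] if $i\in I$, $J$ is intermediate at $T_i$ and $\psi(w_J)=0$, then $\partial_i\psi(w_J)\ge w_i/2$ when $i\in J$, and $\partial_i\psi(w_J)\le-w_i/2$ when $i\notin J$.
\end{itemize}
\end{prop}

\begin{proof}
Let $f$ be optimal, and let $s$ be any vector with $f_i(s_i)\ge a_i$ for all $i$. Then $s$ minimizes $g$, and \eqref{eq:KKT} holds with $w=w(s)$. The $i$-th coordinate of $\Sigma^{-1}(f'(t)+\mu)$ is $w_i1_{\{t<s_i\}}$. So $f$ determines $w$, its support $I$, and $T_i:=s_i$ for $i\in I$. As $s$ was arbitrary, (i) follows.

For any $s'$ and $w'=w(s')$ we have $a\cdot w'-\Lambda(s',w')=g(s')\ge g(s)\ge a\cdot w'-\Lambda(s,w')$. Thus
\[
\Lambda(s',w')\le\Lambda(s,w').
\]
Fix $t>0$, and let $A=\{i:s_i>t\}$, $L=\{i:s_i=t\}$ and $K\subseteq L$. For $s'=s+\varepsilon\one_K$ with small $\varepsilon>0$ the inequality reads $\psi(w'_{A\cup K})\le\psi(w'_A)$. For $s'=s-\varepsilon\one_L$ it reads $\psi(w'_A)\le\psi(w'_{A\cup L})$. Letting $\varepsilon\downarrow0$ gives
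\[
\psi(w_{A\cup K})\le\psi(w_A)=\psi(w_{A\cup L}).
\]
So the step function $t\mapsto\psi(w_{\{i:s_i>t\}})$ has no jumps. It vanishes for large $t$, and (ii) follows. For (iii), apply (ii) to $J\setminus\{i\}$ or $J\cup\{i\}$, which gives $\mp w_i\partial_i\psi(w_J)+w_i^2/2\le0$ respectively.

By (ii) and \eqref{eq:KKT}, the level sets of $i\mapsto T_i$ form a scenario with path $f$. Conversely, the path of any scenario reaches all the levels $a_i$. Put $\theta(t)=w_{J_j}$ on $(t_{j-1},t_j)$. Since $\psi(\theta)=0$, we have $\frac12\theta^\top\Sigma\theta=\theta\cdot\nabla\psi(\theta)$, and so
\[
\cA(f)=\int_0^\infty\theta\cdot f'\,dt=\sum_{i\in I}w_if_i(T_i)=a\cdot w .
\]
This proves the first assertion.
\end{proof}

Fix an optimal path $f$ and put $n=|I|$. An enumeration $\sigma(1),\dots,\sigma(n)$ of $I$ is \emph{admissible} if $T_{\sigma(1)}\le\dots\le T_{\sigma(n)}$. Put $K_k=\{\sigma(k),\dots,\sigma(n)\}$ and $T_{\sigma(0)}=0$. By (ii), $\psi(w_{K_k})\le0$. Call $k$ \emph{tight} if equality holds. Again by (ii), $k$ is tight whenever $T_{\sigma(k)}>T_{\sigma(k-1)}$. Therefore cutting the enumeration before each tight index produces an optimal scenario $\cS(\sigma)$ with path $f$.

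\begin{lem}\label{L:dom}
Let $\cS=(B_1,\dots,B_p)$ be a dominant scenario with path $f$. Then $\cS(\sigma)=\cS$ if and only if $\sigma$ lists $B_1,\dots,B_p$ consecutively, in any order inside the blocks. Each triple $(\Sigma|_{B_j},-v_{j+1}|_{B_j},w|_{B_j})$ is irreducible.
\end{lem}

\begin{proof}
Necessity is clear. Such a $\sigma$ is admissible, and $\cS(\sigma)$ refines $\cS$. A proper refinement would contradict the definition of $\kappa$, so $\cS(\sigma)=\cS$. Varying $\sigma$, we get $\psi(w_{J_{j+1}\cup K})<0$ for $\emptyset\ne K\subsetneq B_j$. It remains to note that
\begin{equation}\label{eq:shift}
\psi(w_{J_{j+1}}+x)=\tfrac12x^\top\Sigma x+v_{j+1}\cdot x ,
\end{equation}
and that for $x$ supported in $B_j$ the right-hand side is the function $\psi$ of the $j$-th triple.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{s:proof}

\subsection{Splitting according to the times of the maxima}
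Let $R=2(\gamma+1)/\min_i\mu_i^2$. By \eqref{eq:coer}, all the times $T_i$ of all optimal paths are smaller than $R$. Choose $\eta>0$ such that, for every optimal path, $4\eta$ is smaller than all $T_i$, all $R-T_i$ and all non-zero $|T_i-T_k|$.

By Proposition \ref{P:opt} we can then choose $\varepsilon>0$ with two properties. The $\varepsilon$-balls in $C([0,R],\R^d)$ around the finitely many optimal paths are disjoint, and for each of these paths $f_i(t)<a_i-\varepsilon$ whenever $i\in I$ and $|t-T_i|\ge\eta$. Let
\[
A_f=\Big\{\max_{[0,Ru]}Y_i>a_iu\text{ for all }i\in[d],\quad \max_{t\le R}|Y(ut)/u-f(t)|<\varepsilon\Big\}.
\]

Time inversion gives $\PP\{\sup_{t\ge Ru}Y_i(t)>0\}\le e^{-\mu_i^2Ru/2}\le e^{-(\gamma+1)u}$. By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, $Y(u\,\cdot)/u$ satisfies the large deviation principle in $C([0,R],\R^d)$ with speed $u$ and good rate function $\cA$, paths being continued with slope $-\mu$. The set of paths that reach all the levels and lie outside the open balls is closed. It contains no optimal path, so the infimum of $\cA$ over it exceeds $\gamma$. Hence
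\begin{equation}\label{eq:loc}
P(u)=\sum_{f\ \mathrm{optimal}}\PP(A_f)+O(e^{-(\gamma+c)u}).
\end{equation}

Fix an optimal path $f$, and let $\tau_i$ be the first time at which $Y_i$ attains its maximum on $[0,Ru]$. On $A_f$ we have $|\tau_i-uT_i|<\eta u$ for $i\in I$. Thus, for large $u$, Fubini's theorem gives
\[
\PP(A_f)=\int_{U}\PP(A_{f,s})\,ds,\qquad A_{f,s}=A_f\cap\{\tau_i\in[s_i,s_i+1],\ i\in I\},
\]
where $U=\{s\in\R^I:|s_i-uT_i|\le2\eta u,\ i\in I\}$. Define
\begin{equation}\label{eq:tilt}
\frac{d\PP_s}{d\PP}=\exp\Big(\sum_{i\in I}w_iY_i(s_i)-\Lambda(s,w)\Big).
\end{equation}
By the Cameron--Martin formula, under $\PP_s$ the process $Y$ has the law of $f^s+X$, where
\[
f^s(t)=\int_0^t\nabla\psi(w_{\{i\in I:\,s_i>t'\}})\,dt'.
\]
In particular $Z=(Y_i(s_i)-a_iu)_{i\in I}$ is normal, with mean $b_s=(f^s_i(s_i)-a_iu)_{i\in I}$ and covariance $\Gamma_s=(\Sigma_{ik}(s_i\wedge s_k))_{i,k\in I}$. For $\xi\in\R^I$ put
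\[
p_s(\xi)=\phi_{\Gamma_s}(\xi-b_s)\,\PP_s(A_{f,s}\mid Z=\xi).
\]
Up to a null set, $U$ is the disjoint union of the sets $U_\sigma=\{s\in U:s_{\sigma(1)}<\dots<s_{\sigma(n)}\}$ over admissible $\sigma$. Since $a\cdot w=\gamma$,
\begin{equation}\label{eq:split}
\PP(A_f)=e^{-\gamma u}\sum_\sigma\Pi_\sigma(u),\qquad
\Pi_\sigma(u)=\int_{U_\sigma}\int_{\R^I}e^{\Lambda(s,w)-w\cdot\xi}\,p_s(\xi)\,d\xi\,ds .
\end{equation}

Fix $\sigma$ and use the notation of the scenario $\cS(\sigma)$. With $s_{\sigma(0)}=0$, let
\[
x_k=s_{\sigma(k)}-s_{\sigma(k-1)}-u(T_{\sigma(k)}-T_{\sigma(k-1)}),\qquad 1\le k\le n.
\]
Write $x_k=\sqrt u\,y_j$ if $k$ is the $j$-th tight index, and collect the other $x_k$ in a vector $x'$. Then $ds=u^{p/2}dy\,dx'$. The image of $U_\sigma$ lies in $\cD\times(0,\infty)^{n-p}$, and it contains any given point of this set for large $u$. From \eqref{eq:Lam} and $f_i(T_i)=a_i$ we obtain
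\begin{equation}\label{eq:Lb}
\Lambda(s,w)=\sum_{k\text{ not tight}}x_k\psi(w_{K_k})\le-c|x'|,\qquad
b_{s,i}=\sum_{k:\,i\in K_k}x_k\,\partial_i\psi(w_{K_k})=\sqrt u\,(Vy)_i+O(|x'|).
\end{equation}

\subsection{Bounds and limits}
The three lemmas below are proved in the Appendix.

Consider first an irreducible triple of dimension $d$. The inequalities $\psi(w_{\{i\}})\le0$ and $\psi(w-w_{\{i\}})\le0$ give
\begin{equation}\label{eq:pos}
\mu\ge w/2>0,\qquad\nabla\psi(w)\ge w/2>0 .
\end{equation}
Let $\Delta=\{h\in\R^d:\min_ih_i=0\}$. We equip it with the $(d-1)$-dimensional Lebesgue measure on its faces, a unit mass if $d=1$. For $h\in\Delta$ let $W^h$ be a two-sided Brownian motion with $W^h(0)=0$, covariance $\Sigma$, and drift $\nabla\psi(w_{\{i:h_i>t\}})$ at time $t\in\R$. By \eqref{eq:pos}, each $W^h_i$ tends to $-\infty$ in both directions. It therefore has an a.s.\ unique maximum point $\tau^h_i$. Put
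\[
\Psi(h,\xi)=\PP\big\{\tau_i^h\in[h_i,h_i+1]\text{ and }W_i^h(\tau_i^h)-W_i^h(h_i)+\xi_i>0\text{ for all }i\big\}.
\]

\begin{lem}\label{L:H}
For an irreducible triple the limit \eqref{eq:H} exists, is finite, and satisfies
\[
\frac{\cH}{\prod_iw_i}=\int_\Delta\int_{\R^d}e^{\Lambda(h,w)-w\cdot\xi}\,\Psi(h,\xi)\,d\xi\,dh .
\]
Moreover $\cH\ge\frac12w^\top\Sigma w$, with equality if $d=1$.
\end{lem}

We return to \eqref{eq:split}.

\begin{lem}\label{L:bound}
Let $\sigma$ be admissible. For all large $u$, all $s\in U_\sigma$ and almost all $\xi$,
\[
u^{n/2}e^{\Lambda(s,w)-w\cdot\xi}\,p_s(\xi)\le Ce^{-c(|y|+|x'|+|\xi|)} .
\]
\end{lem}

Let $\bar s_j=\min_{i\in B_j}s_i$ and $h^j=(s_i-\bar s_j)_{i\in B_j}$. The vectors $h^j$ depend only on $x'$. If $\cS(\sigma)$ is dominant, we write $\Delta_j,\Lambda_j,\Psi_j$ for the objects attached to its $j$-th irreducible triple.

\begin{lem}\label{L:lim}
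Let $\cS(\sigma)$ be dominant, and fix $(y,x')\in\cD\times(0,\infty)^{n-p}$. Then $q(y)>0$, and for almost all $\xi$
\[
\lim_{u\to\infty}u^{n/2}p_s(\xi)=\phi_\Gamma(Vy)\,q(y)\prod_{j=1}^p\Psi_j(h^j,\xi|_{B_j}).
\]
\end{lem}

\subsection{Asymptotics of $P(u)$}
Lemma \ref{L:bound} gives $\Pi_\sigma(u)=O(u^{-(n-p)/2})$. This is $o(u^{-\kappa/2})$ unless $\cS(\sigma)$ is dominant.

Let $\cS(\sigma)=\cS$ be dominant. By \eqref{eq:shift} and \eqref{eq:Lb}, $\Lambda(s,w)=\sum_j\Lambda_j(h^j,w|_{B_j})$. Lemmas \ref{L:bound} and \ref{L:lim} and dominated convergence yield
\[
u^{\kappa/2}\Pi_\sigma(u)\to\int_\cD\phi_\Gamma(Vy)q(y)\,dy\ \int_{(0,\infty)^{n-p}}\int_{\R^I}e^{-w\cdot\xi}\prod_{j=1}^pe^{\Lambda_j(h^j,w|_{B_j})}\Psi_j(h^j,\xi|_{B_j})\,d\xi\,dx' .
\]
Now sum over all $\sigma$ with $\cS(\sigma)=\cS$. By Lemma \ref{L:dom}, the vector $(h^1,\dots,h^p)$ then covers $\Delta_1\times\dots\times\Delta_p$ exactly once up to a null set, with unit Jacobian. By Lemma \ref{L:H}, the limits add up to $C(\cS)$.

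This number is finite because $V$ has rank $p$. It is positive because $\cH_j>0$, $q>0$ and $\cD$ is open and non-empty. In view of \eqref{eq:loc} and \eqref{eq:split}, the theorem is proved. \qed

\subsection{Proof of Corollary \ref{C:equi}}
We begin with a general observation. Let $(\Sigma,\mu,w)$ be irreducible, $v=\nabla\psi(w)$, and $a=tv$ for some $t>0$. The single block $[d]$ is a scenario with weights $w$ and time $t$. Since $\Lambda(s,w)\le0$ for all $s$, formula \eqref{eq:g} shows that $\gamma=a\cdot w$ and that $w(s)=w$ at every minimizer $s$ of $g$. So every optimal scenario has weights $w$, and by irreducibility it has one block. Theorem \ref{T:main} and Remark \ref{R:main}(a) give
\begin{equation}\label{eq:one}
P(u)\sim\frac{\cH(\Sigma,\mu,w)}{\prod_iw_i}\ \frac{(2\pi tu)^{-(d-1)/2}}{\sqrt{\det\Sigma\cdot v^\top\Sigma^{-1}v}}\ e^{-(a\cdot w)u}.
\end{equation}

For $\rho>0$ take $w=w_0\one$. Then $\psi(w_K)=-\frac12\rho w_0^2|K|(d-|K|)$ and $v=\mu_0\one$. So \eqref{eq:one} applies with $t=1/\mu_0$, and $\det\Sigma\cdot v^\top\Sigma^{-1}v=d\mu_0^2(1-\rho)^{d-1}$.

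For $\rho<0$ put $b=1-2\rho>1$, $B_j=\{j\}$, $w_j=2\mu_0b^{d-j}$ and $t_j=b^{2j-d-1}/\mu_0$. Summing a geometric series gives
\[
v_{j,i}=\mu_0\big((1+b)b^{d-i}1_{\{i\ge j\}}-b^{d-j+1}\big).
\]
Hence $v_{j+1,j}=-w_j/2$, and $\psi(w_{J_j})=0$ by backward induction. Moreover
\[
f_i(t_i)=(1+b)b^{i-1}-b-\sum_{j=2}^i(b^j-b^{j-2})=1,
\]
so we have a scenario. If $s_1\le\dots\le s_d$, then $\Lambda(s,w)=0$ and $g(s)\ge a\cdot w$. By symmetry, $\gamma=a\cdot w=\mu_0(b^d-1)/|\rho|$. If such an $s$ minimizes $g$, then $w(s)=w$, and $s_j=t_j$ for all $j$ by \eqref{eq:KKT} and Lemma \ref{L:uniq}. The optimal scenarios are therefore the $d!$ permutations of this one. Each contributes $1$ by Remark \ref{R:main}(b). \qed

\section{Proofs of the explicit formulas}\label{s:expl}

Let $d\ge2$, $x=\Sigma^{-1/2}a$ and $y=\Sigma^{-1/2}\mu$. By \cite[Lemma 1]{BS97}, the time-one transition density of standard Brownian motion killed on leaving $\mathcal C_J$ is
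\[
e^{-(|x|^2+|y|^2)/2}\,(|x||y|)^{1-d/2}\sum_{l\ge1}\BI_{\nu_{J,l}}(|x||y|)\,e_{J,l}(x/|x|)\,e_{J,l}(y/|y|),
\]
where $\BI_\nu$ is the modified Bessel function. For $J=\emptyset$ this is the classical expansion in spherical harmonics.

Let $B$ be a standard Brownian motion in $\R^d$. Then $\PP\{Q_i\le a_iu,\ i\in J\}$ is the probability that $ux+ty+B(t)\in\mathcal C_J$ for all $t\ge0$. Substituting $t=s/(1-s)$ and multiplying by $1-s$ turns this process into a Brownian bridge from $ux$ to $y$, and preserves the cone. So the probability is the ratio of the killed and the free transition densities; see also the case of interior drift in \cite{GR14}. With $z=u|x||y|$, this reads
\begin{equation}\label{eq:cone}
\PP\{Q_i\le a_iu,\ i\in J\}=(2\pi)^{d/2}z^{1-d/2}e^{-u\,x\cdot y}\sum_{l\ge1}\BI_{\nu_{J,l}}(z)\,e_{J,l}(x/|x|)\,e_{J,l}(y/|y|).
\end{equation}
We also use two classical identities \cite{Wat}, valid for $\nu\ge0$ and $z,s>0$:
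\begin{gather}
\BI_\nu(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{z\cos t}\cos\nu t\,dt-\frac{\sin\nu\pi}\pi\int_0^\infty e^{-z\cosh t-\nu t}dt,\label{eq:Sch}\\
\int_0^\infty e^{-z\cosh s}\,\BI_\nu(z)\,dz=\frac{e^{-\nu s}}{\sinh s}.\label{eq:Lap}
\end{gather}

\subsection{Proof of Theorem \ref{T:two}}
For $J=\{1,2\}$ the eigenfunctions are $\sqrt{2/\beta}\sin l\alpha\theta$, and $\nu_{J,l}=l\alpha$. So \eqref{eq:cone} and inclusion--exclusion give
\begin{equation}\label{eq:PS}
P(u)=E(\omega_1)+E(\omega_2)-1+e^{-z\cos\delta}\big(S(\delta)-S(\omega_1)\big),\qquad
S(\theta)=\alpha\sum_{l\in\mathbb Z}\BI_{|l|\alpha}(z)\cos l\alpha\theta .
\end{equation}
Multiply the $l$-th term of $S$ by $e^{-|l|\alpha\varepsilon}$, insert \eqref{eq:Sch}, and let $\varepsilon\downarrow0$.

The first integral in \eqref{eq:Sch} produces the Abel means of the Fourier series of the $2\beta$-periodic function $\sum_n\chi(\theta+2n\beta)e^{z\cos(\theta+2n\beta)}$. They converge to this function at every point, since it is piecewise smooth and takes the mean value at its jumps.

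For the second integral use $\sum_{l\ge1}e^{-lt}\sin l\theta=\sin\theta/(2\cosh t-2\cos\theta)$. It produces
\[
-\frac1{2\beta}\int_0^\infty e^{-z\cosh t}\,\cK(t+\varepsilon,\theta)\,dt .
\]
For fixed $\theta$, each of the two terms of $\cK(\cdot,\theta)$ either vanishes on $(0,\infty)$ or is bounded and continuous on $[0,\infty)$. By dominated convergence,
\[
e^{-z\cos\delta}S(\theta)=\sum_{n\in\mathbb Z}F(\theta+2n\beta)-\frac{e^{-z\cos\delta}}{2\beta}\int_0^\infty e^{-z\cosh t}\,\cK(t,\theta)\,dt .
\]
Now $F$ is even, $F(\delta)=1$, $\omega_1-2\beta=-\omega_2$ and $\cK(t,\omega_1)=\cK(t,\omega_2)$. Substitution in \eqref{eq:PS} gives \eqref{eq:exact}.

We have $\int_0^\infty e^{-z\cosh t}dt\sim e^{-z}\sqrt{\pi/(2z)}$, so the integral term of \eqref{eq:exact} is $O(z^{-1/2}E(\pi))$. Also $\min(\omega_1,\omega_2)\le\beta<\pi$. If $2\beta-\delta\le\pi$, the first sum vanishes. The last sum is then dominated by its smallest argument $2\beta-\delta$, which occurs twice exactly when $\delta=0$. If $\omega\ge\pi$, the last sum vanishes and the first equals $(1-\chi(\omega))E(\omega)$.

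If $\omega<\pi<2\beta-\delta$, both sums vanish. In this case $\pi\le\alpha\omega<\alpha\pi<2\pi-\alpha\delta$, whence $\sin\alpha\pi<0$ and $\cos\alpha\omega<\cos\alpha\pi<\cos\alpha\delta$. For $\theta\in\{\omega,\delta\}$,
\[
\cK(0,\theta)=\sum_\pm\cot\frac{\alpha(\pi\pm\theta)}2=\frac{2\sin\alpha\pi}{\cos\alpha\theta-\cos\alpha\pi}.
\]
Laplace's method gives the claim with $D=\frac\alpha2(\cK(0,\omega)-\cK(0,\delta))>0$, which is \eqref{eq:D}. \qed

\subsection{Proof of Corollary \ref{C:DJR}}
From $a_1=r\sin(\beta-\theta_2)$ we get $\sqrt{1-\rho^2}\,r\cos\theta_2=1-\rho$. Likewise $\sqrt{1-\rho^2}\,m\cos\varphi_2=\mu_1-\rho\mu_2$. Hence
\[
\sqrt{1-\rho^2}\,rm\sin\omega_2=\mu_1+\mu_2-2\rho\mu_2 .
\]
For $\rho=\hat\rho_2$ this gives $\omega=\omega_2=\pi$, and (i) follows.

The factor $u^{-1/2}$ in \eqref{eq:DJR} occurs only in the second case of Theorem \ref{T:two}. Since $rm=2/((1+\rho)t^*)$, comparing the constants gives $\widetilde\cH=\sqrt{1-\rho^2}D$. For $\mu_1=\mu_2$ we have $\delta=0$ and $\omega=\beta$, so $D=2\alpha/|\sin\alpha\pi|$. \qed

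\subsection{Proof of Proposition \ref{P:H}}
The case $d=1$ is part of Lemma \ref{L:H}. By \eqref{eq:pos} we have $a,\mu>0$. Moreover $|x|^2-|y|^2=2\psi(w)=0$ and $a\cdot w=m^2+x\cdot y$. Formula \eqref{eq:one} holds with $t=1$ and $v^\top\Sigma^{-1}v=m^2$. For $d=2$ we must therefore be in the second case of Theorem \ref{T:two}, with $z=m^2u$, and comparing constants gives the claim.

For general $d\ge2$ put $c_{J,l}=(-1)^{|J|}e_{J,l}(x/m)e_{J,l}(y/m)$ and $\Phi(z)=\sum_{J,l}c_{J,l}\BI_{\nu_{J,l}}(z)$. By inclusion--exclusion and \eqref{eq:cone},
\[
\Phi(z)=(2\pi)^{-d/2}z^{d/2-1}e^{u\,x\cdot y}P(u),\qquad z=m^2u .
\]
So $\Phi$ is bounded near $0$, and \eqref{eq:one} gives, as $z\to\infty$,
\begin{equation}\label{eq:Phi}
\Phi(z)\sim c_*(2\pi z)^{-1/2}e^{-z},\qquad c_*=\frac{\cH\,m^{d-2}}{(2\pi)^{d-1}\sqrt{\det\Sigma}\,\prod_iw_i}.
\end{equation}
The Dirichlet heat kernel of a spherical domain is bounded by the heat kernel of the sphere. With the Cauchy--Schwarz inequality this gives $\sum_{l:\,\nu_{J,l}\le N}|c_{J,l}|=O(N^{d-1})$. By \eqref{eq:Lap} and Fubini's theorem,
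\[
\sum_{J,l}c_{J,l}\,e^{-s\nu_{J,l}}=\sinh s\int_0^\infty e^{-z\cosh s}\Phi(z)\,dz,\qquad s>0 .
\]
Both sides are analytic in the connected domain $\{\Re s>0,\ |\Im s|<\pi,\ \Re\cosh s>-1\}$, so they agree there. Take $s=\varepsilon+\mathrm i\vartheta$ with $0<\vartheta<\pi$, compare imaginary parts, and let $\varepsilon\downarrow0$. This shows that the inner limit in \eqref{eq:spec} equals $\sin\vartheta\int_0^\infty e^{-z\cos\vartheta}\Phi(z)dz$. By \eqref{eq:Phi}, as $\vartheta\uparrow\pi$ the latter is equivalent to $c_*\sin\vartheta/\sqrt{2(1+\cos\vartheta)}$, which tends to $c_*$. \qed

\appendix
\section{Proofs of Lemmas \ref{L:H}--\ref{L:lim}}

\subsection{Proof of Lemma \ref{L:H}}
Let $\tau_i$ be the maximum point of $Y_i$ on $[0,T]$, and write $s_i^+=\max(s_i,0)$. By Fubini's theorem and the change of measure \eqref{eq:tilt}, the expectation in \eqref{eq:H} equals
\[
\int_{[-1,T]^d}e^{\Lambda(s^+,w)}\,\EE_{s^+}\Big[e^{\sum_iw_i(Y_i(\tau_i)-Y_i(s_i^+))};\ \tau_i\in[s_i,s_i+1]\text{ for all }i\Big]ds .
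\]
Write $s=\lambda T\one+h$ with $h\in\Delta$ and $-1/T\le\lambda\le1$, so that $ds=T\,d\lambda\,dh$.

On the indicated event, $Y_i(\tau_i)-Y_i(s_i^+)$ is at most the maximal increment of $Y_i$ over $[s_i^+,s_i^++1]$. The drift under $\PP_{s^+}$ is bounded, so the expectation is bounded uniformly in $s$ and $T$. Irreducibility and \eqref{eq:Lam} give $\Lambda(s^+,w)\le-c(\max_ih_i-1)$. This provides an integrable majorant.

Fix $\lambda\in(0,1)$ and $h$. Then $\Lambda(s,w)=\Lambda(h,w)$. Under $\PP_s$, the process $Y(\lambda T+\cdot)-Y(\lambda T)$ has the law of $W^h$ on $[-\lambda T,(1-\lambda)T]$. So the expectation converges to
\[
\EE\Big[e^{\sum_iw_i(W_i^h(\tau^h_i)-W_i^h(h_i))};\ \tau^h_i\in[h_i,h_i+1]\text{ for all }i\Big]=\prod_iw_i\int_{\R^d}e^{-w\cdot\xi}\,\Psi(h,\xi)\,d\xi .
\]
Dominated convergence proves the first claim.

Finally, $\sum_iw_i\max_{[0,T]}Y_i\ge\max_{[0,T]}w\cdot Y$, with equality for $d=1$. Since $\psi(w)=0$, the process $w\cdot Y$ is $\sqrt2B(t)-t$ run at speed $\frac12w^\top\Sigma w$, where $B$ is a standard Brownian motion. The second claim now follows from the classical value $\lim_TT^{-1}\EE\exp(\max_{[0,T]}(\sqrt2B(t)-t))=1$; see \cite{Pit96}. \qed

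\subsection{Proof of Lemma \ref{L:bound}}
Realize $Y$ under $\PP_s$ as $f^s+X$. Put $s_*=u\min_{i\in I}T_i/2$, so that $s_*\le s_i$ for all $i\in I$. For $i\in I$ let
\[
N_i=X_i(s_i)-X_i(s_*),\qquad M_i=\max_{0\le t\le1}\big(Y_i(s_i+t)-Y_i(s_i)\big).
\]
Then $Z=b_s+X(s_*)|_I+N$, and $M>-Z$ on $A_{f,s}$. The vector $X(s_*)|_I$ is independent of $(N,M)$. Its density at $x$ is at most $Cu^{-n/2}e^{-|x|/\sqrt u}$. Hence, for almost all $\xi$,
\[
u^{n/2}p_s(\xi)\le C\,\EE\big[e^{-|\xi-b_s-N|/\sqrt u};\,M>-\xi\big]
\le Ce^{(|\xi|-|b_s|)/\sqrt u}\big(\EE e^{2|N|/\sqrt u}\big)^{1/2}\,\PP\{M>-\xi\}^{1/2}.
\]
The last expectation is bounded, because $N$ is centered normal with variances at most $Ru$. The slopes of $f^s$ are bounded, so $\PP\{M>-\xi\}\le Ce^{-c|\xi^-|^2}$, where $\xi^-$ is the negative part of $\xi$. Since $w|_I>0$, for large $u$ we have
\[
-w\cdot\xi+|\xi|/\sqrt u-c|\xi^-|^2\le C-c'|\xi|
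\]
with some $c'>0$. Since $V$ has rank $p$, \eqref{eq:Lb} gives $\Lambda(s,w)-|b_s|/\sqrt u\le-c(|x'|+|y|)$ for large $u$. Combining these bounds proves the lemma. \qed

\subsection{Proof of Lemma \ref{L:lim}}
For fixed $(y,x')$ we have
\begin{equation}\label{eq:sbar}
\bar s_j=ut_j+\sqrt u\,(y_1+\dots+y_j)+O(1).
\end{equation}
Since $y\in\cD$, consecutive $\bar s_j$ move infinitely far apart. Also $\Gamma_s/u\to\Gamma$ and $b_s/\sqrt u\to Vy$, so $u^{n/2}\phi_{\Gamma_s}(\xi-b_s)\to\phi_\Gamma(Vy)$. It remains to find the limit of $\PP_s(A_{f,s}\mid Z=\xi)$.

By Gaussian regression, the conditioned process can be realized as
\[
\widehat Y=f^s+X+\ell,\qquad
\ell_i(t)=\sum_{k\in I}\Sigma_{ik}\,(t\wedge s_k)\,\big[\Gamma_s^{-1}\big(\xi-b_s-(X_l(s_l))_{l\in I}\big)\big]_k .
\]
The Lipschitz constant of $\ell$ is $O(u^{-1/2})$ in probability. By Brownian scaling,
\begin{equation}\label{eq:macro}
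(X+\ell)(u\,\cdot)/\sqrt u\ \Rightarrow\ \widehat X\qquad\text{in }C([0,R],\R^d),
\end{equation}
where $\widehat X$ is $X$ conditioned on $(X_i(T_i))_{i\in I}=-Vy$.

In particular $\widehat Y(u\,\cdot)/u\to f$ uniformly, in probability. Thus, with probability tending to one, the path lies in the $\varepsilon$-ball around $f$, all coordinates with $\max f_i>a_i$ exceed their levels, and $|\tau_i-uT_i|<\eta u$ for $i\in I$. We are left with the conditions on the coordinates in $G$ and in $I$.

\smallskip
\emph{Coordinates in $G$.} Let $\bar s(\lambda)$, $\lambda\in[0,p+1]$, interpolate linearly the points $0,\bar s_1,\dots,\bar s_p,Ru$. Extend $t(\cdot)$ and $\zeta(\cdot)$ to $[0,p+1]$ by taking $t(p+1)=R$ and $y_{p+1}=-(y_1+\dots+y_p)$. On $[\bar s(j-1),\bar s(j)]$ the slope of $f^s$ is $v_j$, except on a set of bounded length. By \eqref{eq:sbar}, uniformly in $\lambda$,
\[
\bar s(\lambda)/u\to t(\lambda),\qquad f^s(\bar s(\lambda))=uf(t(\lambda))+\sqrt u\,\zeta(\lambda)+O(1).
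\]
For $i\in G$ it follows that
\[
\frac{\max_{[0,Ru]}\widehat Y_i-a_iu}{\sqrt u}
=\max_\lambda\Big(\sqrt u\,\big(f_i(t(\lambda))-a_i\big)+\zeta_i(\lambda)+\frac{(X_i+\ell_i)(\bar s(\lambda))}{\sqrt u}\Big)+o(1).
\]
The continuous function $f_i(t(\cdot))-a_i$ is non-positive, and its zero set is a non-empty compact subset of $(0,p]$. By \eqref{eq:macro} and Skorokhod's representation, the left-hand sides converge jointly in law to
\[
\Xi_i=\max_{\lambda:\,f_i(t(\lambda))=a_i}\big(\widehat X_i(t(\lambda))+\zeta_i(\lambda)\big),\qquad i\in G .
\]

Suppose $G\neq\emptyset$. Since $\Sigma$ is non-singular, $X|_G$ is the sum of a linear image of $X|_I$ and an independent non-degenerate Brownian motion $X^\perp$. The conditioning does not affect $X^\perp$. Choose $t_\circ>0$ such that $f<a$ on $[0,t_\circ]$. Then $\Xi$ is the sum of $X^\perp(t_\circ)$ and an independent vector, so it has a strictly positive density. Hence $q(y)=\PP\{\Xi>0\}>0$, and $\Xi$ a.s.\ avoids the boundary of the positive orthant.

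\smallskip
\emph{Coordinates in $I$.} Let $i\in B_j$ and consider the window $|t-uT_i|\le\eta u$. For large $u$, and outside a set of bounded length, the slope of $f^s$ in this window is $v_l$ for some $l$ with $t_{l-1}\le T_i\le t_l$. Here $l\le j$ to the left of $\bar s_j$, and $l>j$ to the right. For these $l$ the set $J_l$ is intermediate at $T_i$. Proposition \ref{P:opt}(iii) therefore gives $f^s_i(\bar s_j+t)-f_i^s(\bar s_j)\le C-w_i|t|/2$ in the window. So, with probability tending to one,
\[
\widehat Y_i(\bar s_j+t)-\widehat Y_i(\bar s_j)\le C-w_i|t|/4+X_i(\bar s_j+t)-X_i(\bar s_j)
\]
throughout the window. Consequently
\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\limsup_{u\to\infty}\PP\{|\tau_i-\bar s_j|>L\}=0 .
\end{equation}

Fix a large integer $L$. For large $u$ the intervals $[\bar s_j-L,\bar s_j+L]$ are disjoint, and the increments of $\ell$ on them tend to $0$ in probability. By \eqref{eq:shift}, the processes
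\[
\big(\widehat Y(\bar s_j+t)-\widehat Y(\bar s_j)\big)\big|_{B_j},\qquad |t|\le L,\quad j=1,\dots,p,
\]
converge in law to independent processes, the $j$-th being the process $W^{h^j}$ of the $j$-th triple.

This convergence holds jointly with \eqref{eq:macro}, and the two limits are independent. To see this, delete the increments of $X$ over the $p$ intervals. The process in \eqref{eq:macro} changes by $o(1)$ in probability, and it becomes independent of the deleted increments.

For $i\in B_j$ we have $\widehat Y_i(s_i)=a_iu+\xi_i$. So the conditions on coordinate $i$ read
\[
\tau_i-\bar s_j\in[h^j_i,h^j_i+1],\qquad \widehat Y_i(\tau_i)-\widehat Y_i(s_i)+\xi_i>0 .
\]
Replace $\tau_i$ here by the maximum point over $[\bar s_j-L,\bar s_j+L]$. For almost all $\xi$ the resulting event is a continuity set of the limit law, since the limiting maximum points are a.s.\ unique and have no atoms. Letting $u\to\infty$ and then $L\to\infty$, and using \eqref{eq:tight}, we obtain
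\[
\PP_s(A_{f,s}\mid Z=\xi)\to q(y)\prod_{j=1}^p\Psi_j(h^j,\xi|_{B_j}),
\]
as required. \qed

\begin{thebibliography}{99}
\bibitem{BS97} R. Ba\~nuelos and R. G. Smits. Brownian motion in cones. \emph{Probab. Theory Related Fields}, 108:299--319, 1997.
\bibitem{BBO05} P. Biane, P. Bougerol, and N. O'Connell. Littelmann paths and Brownian paths. \emph{Duke Math. J.}, 130:127--167, 2005.
\bibitem{CT82} J. Cheeger and M. Taylor. On the diffraction of waves by conical singularities. I. \emph{Comm. Pure Appl. Math.}, 35:275--331, 1982.
\bibitem{DHJR18} K. D\c{e}bicki, E. Hashorva, L. Ji, and T. Rolski. Extremal behavior of hitting a cone by correlated Brownian motion with drift. \emph{Stochastic Process. Appl.}, 128:4171--4206, 2018.
\bibitem{DHK} K. D\c{e}bicki, E. Hashorva, and K. Krystecki. Finite-time ruin probability for correlated Brownian motions. arXiv:2004.14015, 2020.
\bibitem{DJR19} K. D\c{e}bicki, L. Ji, and T. Rolski. Logarithmic asymptotics for probability of component-wise ruin in a two-dimensional Brownian model. \emph{Risks}, 7(3):83, 2019.
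\bibitem{DJR20} K. D\c{e}bicki, L. Ji, and T. Rolski. Exact asymptotics of component-wise extrema of two-dimensional Brownian motion. \emph{Extremes}, 23:569--602, 2020. arXiv:2003.02954.
\bibitem{DKMR10} K. D\c{e}bicki, K. M. Kosi\'nski, M. Mandjes, and T. Rolski. Extremes of multidimensional Gaussian processes. \emph{Stochastic Process. Appl.}, 120:2289--2301, 2010.
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.
\bibitem{DY14} A. B. Dieker and B. Yakir. On asymptotic constants in the theory of extremes for Gaussian processes. \emph{Bernoulli}, 20:1600--1619, 2014.
\bibitem{GR14} R. Garbit and K. Raschel. On the exit time from a cone for Brownian motion with drift. \emph{Electron. J. Probab.}, 19, 2014. arXiv:1311.1459.
\bibitem{HKR98} H. He, W. P. Keirstead, and J. Rebholz. Double lookbacks. \emph{Math. Finance}, 8:201--228, 1998.
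\bibitem{IK} P. Ievlev and N. Kriukov. Extremes of vector-valued locally additive Gaussian fields with application to double crossing probabilities. arXiv:2401.05527, 2024.
\bibitem{KZ16} S. Kou and H. Zhong. First-passage times of two-dimensional Brownian motion. \emph{Adv. Appl. Probab.}, 48:1045--1060, 2016.
\bibitem{Kry} K. Krystecki. \emph{Ruin probability in multidimensional self-similar Gaussian risk models}. PhD thesis, University of Wroc\l aw, 2024.
\bibitem{Pit96} V. I. Piterbarg. \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.
\bibitem{SY00} D. Siegmund and B. Yakir. Tail probabilities for the null distribution of scanning statistics. \emph{Bernoulli}, 6:191--213, 2000.
\bibitem{Som} A. Sommerfeld. Mathematische Theorie der Diffraction. \emph{Math. Ann.}, 47:317--374, 1896.
\bibitem{Wat} G. N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. Cambridge University Press, second edition, 1944.
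\end{thebibliography}
\end{document}
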